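# Sharp local Bernstein–Markov asymptotics on planar compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii found the asymptotically best constant in Bernstein's inequality for the first derivative at a point of a regular compact subset of $\mathbb R$ where the Green function is Lipschitz. We find the best constant for all derivatives on planar compact sets, under a purely local hypothesis and without regularity. We also treat endpoints, corners, and points where the Green function is not Lipschitz. In particular, we prove two conjectures of Kalmykov, Nagy and Totik on systems of Jordan arcs. The method is to identify all local scaling limits of polynomials bounded on the set.

## 1. Introduction

Let $K\subset\mathbb C$ be compact and non-polar. Filling the holes of $K$ does not change sup norms of polynomials, so we assume that $\Omega=\mathbb C\setminus K$ is connected. Let
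$$g(z)=\int\log|z-t|\,d\mu_K(t)-\log\operatorname{cap}K\ \ge 0$$
be the Green function with pole at infinity, where $\mu_K$ is the equilibrium measure. It is subharmonic on $\mathbb C$ and vanishes in $\operatorname{int}K$. For $k\ge1$ put
$$M_n^{(k)}(z_0)=\sup\{|p^{(k)}(z_0)|:\ \deg p\le n,\ \|p\|_K\le1\}.$$

### 1.1 Best previous results

**Real sets.** Let $K\subset\mathbb R$ and let $h$ be the normal derivative of $g$ at $x_0\in K$. Baran [B] and Totik [T1] proved $M_n^{(1)}(x_0)\le hn$ at interior points, and this is asymptotically sharp [T1]. Andrievskii [A] extended the inequality to all points where $g$ is Lipschitz, and proved sharpness when $K$ is regular.

Totik [T3] showed that the Lipschitz condition is equivalent to $M_n^{(1)}(x_0)=O(n)$, and treated higher derivatives at interior points. Endpoints of an interval contained in $K$ are treated in [KNT1, TZ].

**Planar sets.** The sharp constant is known in the following cases.

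- Unions of $C^2$ Jordan curves and, more generally, sets that are the closure of their interior and have $C^2$ boundary near $z_0$ [NT1].
- Inner points of subsets of a circle [NT2].
- A single $C^2$ arc, including its endpoints [KN, T2, KNT2].

For several $C^2$ arcs, the lower bound for $k=1$ is in [KN, Theorem 2]. The survey [KNT3, §5] conjectures the sharp Bernstein inequality for systems of arcs and curves (Problem 3) and the sharp Markov inequality for systems of arcs (Problem 5). It also asks for the best constant at corners (Problems 2 and 4).

The recent theorem of Białas-Cież and Pierzchała [BP] identifies the global Markov property with Hölder continuity of $g$. It determines exponents but not sharp constants.

### 1.2 New results

Let $\mathbb H=\{\operatorname{Re}w>0\}$, $0<\alpha\le2$ and $\rho=1/\alpha$. An **$\alpha$-access** at $z_0$ with direction $\tau$, $|\tau|=1$, is a bounded Jordan domain $V=\varphi(\mathbb H)$, where $\varphi$ is conformal and
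$$\varphi(w)=z_0+\tau w^\alpha(1+o(1))\quad\text{as }w\to0\text{ nontangentially}.$$
Its *sector* is $S=\{z\ne0:|\arg(z/\tau)|<\alpha\pi/2\}$.

A disc with $z_0$ on its boundary is a 1-access. By Warschawski's theorem [P, Theorem 3.9], every Dini-smooth corner of opening $\alpha\pi$ contains an $\alpha$-access. This includes the tip of a Dini-smooth arc, where $\alpha=2$.

**Theorem A.** *Suppose there are two disjoint 1-accesses at $z_0\in\partial K$ that do not meet $\partial K$, at least one of them lying in $\Omega$. Let $\pm\tau$ be their directions. Then $h_\pm=\lim_{r\downarrow0}g(z_0\pm r\tau)/r$ exist in $[0,\infty]$, and for every $k\ge1$*
$$\lim_{n\to\infty}\frac{M_n^{(k)}(z_0)}{n^k}=L^k,\qquad L=\max(h_+,h_-)=\limsup_{z\to z_0}\frac{g(z)}{|z-z_0|}\in(0,\infty].$$

The hypothesis holds at every point of every non-polar compact $K\subset\mathbb R$. So Andrievskii's sharpness theorem holds without regularity and for all $k$. The hypothesis also holds if, near $z_0=0$, $K$ is an arbitrary closed subset of a Dini-smooth arc or of $\{|y|\le|x|^{1+\varepsilon}\}$. Away from $z_0$ the set is unrestricted.

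Theorem A is a case of a more precise result. A **profile** is a function
$$u(z)=h_j\operatorname{Re}(z/\tau_j)^\rho\ \text{ on }S_j\quad(1\le j\le m),\qquad u=0\ \text{ elsewhere},\tag{1}$$
where $m\ge1$, $0<h_j<\infty$, and the $S_j$ are disjoint open sectors of opening $\alpha\pi$ with directions $\tau_j$. A profile is continuous, subharmonic and homogeneous of degree $\rho$. Put
$$\mathcal B(u)=\{F\text{ entire}:|F|\le e^u\text{ on }\mathbb C\}.$$
For $m=1$ and $h_1=1$, define $C_k(\alpha)=\max_{F\in\mathcal B(u)}|F^{(k)}(0)|$. We shall see that
$$C_k(1)=1,\qquad C_k(2)=\frac{k!}{(2k)!},\qquad 0<C_k(\alpha)<\infty .$$

Call a sequence $(p_n)$ *admissible* if $\deg p_n\le n$ and $\|p_n\|_K\le1$. Given $z_n\in K$ and $r_n\to0^+$, we say that **the scaling limit is $\mathcal B(u)$** if both of the following hold.

- **(S1)** For each admissible sequence, the functions $p_n(z_n+r_nz)$ are locally uniformly bounded, and all their limit functions lie in $\mathcal B(u)$.
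- **(S2)** Every $F\in\mathcal B(u)$ is the locally uniform limit of such a sequence.

In that case
$$r_n^kM_n^{(k)}(z_n)\to\max_{F\in\mathcal B(u)}|F^{(k)}(0)|.\tag{2}$$

**Theorem B.** *Let $V_1,\dots,V_m\subset\Omega$, $m\ge1$, be disjoint $\alpha$-accesses at $z_0\in\partial K$, with directions $\tau_j$ and sectors $S_j$. Assume:*

$(*)$ *every closed angle of opening $\alpha\pi$ with vertex $0$ that misses $\bigcup S_j$ contains in its interior a ray along which $g(z_0+z)=o(|z|^\rho)$ as $z\to0$.*

*Then $h_j=\lim_{r\downarrow0}g(z_0+r\tau_j)/r^\rho$ exists in $(0,\infty]$.*

*If some $h_j=\infty$, then $M_n^{(k)}(z_0)/n^{\alpha k}\to\infty$. Otherwise $g(z_0+z)=u(z)+o(|z|^\rho)$ with $u$ as in (1), and the scaling limit for $z_n=z_0$, $r_n=n^{-\alpha}$ is $\mathcal B(u)$. In particular, for $m=1$,*
$$\lim_{n\to\infty}\frac{M_n^{(k)}(z_0)}{n^{\alpha k}}=C_k(\alpha)\,h_1^{\alpha k}.\tag{3}$$

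Condition $(*)$ is vacuous for $\alpha>1$. It also holds at a corner of a Jordan curve, because $g=0$ inside. So (3) applies at Dini-smooth corners of curves with exterior angle $\alpha\pi$, and at corners of arcs with larger angle $\alpha\pi>\pi$. With $\alpha=2$ it applies at every endpoint of a gap of any non-polar compact real set.

The next theorem needs neither a Dini condition nor a power law for $g$. Recall that $K$ is *uniformly perfect* if $\operatorname{cap}(K\cap\overline D(\zeta,r))\ge cr$ for some $c>0$, all $\zeta\in K$ and all $r\le\operatorname{diam}K$. Finite unions of non-degenerate continua are uniformly perfect.

We say that $\partial K$ has *tangent cone* $X$ at $z_0$ if $\operatorname{dist}(z,(\partial K-z_0)/r)\to\operatorname{dist}(z,X)$ for all $z$ as $r\downarrow0$. If $X$ is a finite union of rays, a component of $\mathbb C\setminus X$ with bisector direction $\tau$ is called *free* if $z_0+r\tau\in\Omega$ for all small $r$.

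**Theorem C.** *Let $K$ be uniformly perfect. Suppose that $\partial K$ has at $z_0$ a tangent cone consisting of finitely many rays, with at least one free sector. Let $\alpha\pi$ be the largest opening of a free sector. Assume that only one free sector has this opening, or that $\alpha=1$. Then, with $d_n=\operatorname{dist}(z_0,\{g\ge1/n\})$,*
$$\lim_{n\to\infty}d_n^k\,M_n^{(k)}(z_0)=C_k(\alpha).$$

For example, $M_n^{(k)}(z_0)\sim d_n^{-k}$ at every non-endpoint of a system of disjoint $C^1$ arcs. The theorem also gives exact asymptotics for real sets at points where $g$ is not Lipschitz (§7).

**Corollary D.** *Let $E$ be a finite union of disjoint Dini-smooth Jordan arcs and curves lying exterior to one another, and let $K$ be $E$ with its holes filled.*

*(a) Uniformly on compact subsets of $E$ containing no endpoint,*
$$n^{-k}M_n^{(k)}(z)\to\max\Big(\frac{\partial g}{\partial\mathbf n_+}(z),\frac{\partial g}{\partial\mathbf n_-}(z)\Big)^k.$$

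*(b) Let $a$ be an endpoint, and let $E_a$ be a closed neighbourhood of $a$ in $E$ containing no other endpoint. With $h_a=\limsup_{z\to a}g(z)/|z-a|^{1/2}$,*
$$n^{-2k}\max_{z\in E_a}M_n^{(k)}(z)\to\frac{k!}{(2k)!}\,h_a^{2k}.$$

Corollary D settles Problems 3 and 5 of [KNT3]. Formula (3) reduces Problems 2 and 4 to the universal number $C_1(\alpha)$. I have no closed form for $C_k(\alpha)$ when $\alpha\ne1,2$; explicit bounds are given in §7.

I know [T3] only through its description in [A] and [KNT3], so the real-line case of Theorem A may partly overlap with it.

**Credit for ideas.** Passing from polynomials to entire functions by rescaling goes back to Bernstein; see [Hu] for a recent $L^2$ version. Constructing polynomials by Hörmander's method is a known technique, used for instance in [BP]. The averaging in Step 4 below is Bishop's peak-function device. Lemma 3 is a form of the Julia–Wolff lemma.

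## 2. Polynomials with a prescribed scaling limit

We use three standard facts.

**Bernstein–Walsh inequality** [R, Theorem 5.5.7]. If $\deg p\le n$, then $|p|\le\|p\|_Ke^{ng}$ on $\mathbb C$. Hence, for any $K$, **(S1) holds whenever $ng(z_n+r_nz)\to u(z)$ locally uniformly.**

**Hörmander's theorem** [H, Theorem 4.4.2]. If $\psi$ is subharmonic on $\mathbb C$ and $\int|f|^2e^{-2\psi}dA<\infty$, then $\bar\partial v=f$ has a solution with
$$\int|v|^2e^{-2\psi}(1+|z|^2)^{-2}dA\le\int|f|^2e^{-2\psi}dA.$$

**Boundary decay.** If $K$ is uniformly perfect, then $g$ is continuous, and there are $A,\beta>0$ such that
$$\max_{\overline D(\zeta,t)}g\le A\Big(\frac tR\Big)^\beta\max_{\overline D(\zeta,R)}g\qquad(\zeta\in K,\ 0<t\le R\le1+\operatorname{diam}K).\tag{4}$$
This is the usual harmonic measure estimate under a capacity density condition [An]. For a finite union of non-degenerate continua, Beurling's projection theorem [GM, §III.9] gives $\beta=1/2$.

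**Proposition 1.** *Let $K$ be uniformly perfect, $z_n\in K$, $r_n\to0^+$, and $u_n(z)=ng(z_n+r_nz)$. Suppose that $u_n$ converges locally uniformly to a profile $u$, and that $u_n(z)\le B(1+|z|)^b$ for all $n,z$, with fixed $B,b>0$. Then the scaling limit is $\mathcal B(u)$. The same holds along any subsequence of degrees.*

*Proof.* Only (S2) needs proof. Put $K_n=(K-z_n)/r_n$ and $Z=\{u=0\}$, which is a closed cone. Constants $C$ are independent of $n$ and of the parameter $R$ in Step 2.

Let $s=b/\beta$ and assume $r_n\le1$. Applying (4) at $z_n+r_n\zeta$ with outer radius $r_n(1+|\zeta|)$ gives
$$u_n\le C\quad\text{on }D_\zeta:=D\big(\zeta,(1+|\zeta|)^{-s}\big),\qquad\zeta\in K_n.\tag{5}$$
Fix a smooth function $\chi$, $0\le\chi\le1$, supported in $D(0,2)$ and equal to $1$ on $D(0,1)$.

**Step 1.** *For every $N>0$ and all large $n$ there is a subharmonic $\psi_n$ with*
$$|\psi_n-u_n+N\log(1+|z|)|\le C_N\quad\text{on }\mathbb C.\tag{6}$$
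*There is also such a function $\psi$ for $u$.*

The Riesz measures $\nu_n$ of $u_n$ converge weakly to the Riesz measure $\nu$ of $u$. By homogeneity, $\nu(D(0,T))=cT^\rho$ with $c>0$. Choose $T\ge1$ so that this exceeds $N$.

For large $n$ there is then a positive measure $\sigma_n\le\nu_n$ of mass $N$ carried by $D(0,T)$. Write $u_n=P_n+\psi_n$, where $P_n(z)=\int\log|z-t|\,d\sigma_n(t)$ and $\psi_n$ is subharmonic.

The function $P_n-N\log(1+|z|)$ is bounded above on $\mathbb C$ and bounded below on $|z|\ge2T$, uniformly in $n$. In particular $\psi_n\le C$ on $|z|=2T$, and hence in $D(0,2T)$. Therefore $P_n=u_n-\psi_n\ge-C$ in that disc, and (6) follows. The same argument applies to $u$.

**Step 2.** *Let $N\ge s+2$, and let $\Phi$ be entire with $|\Phi|\le C(1+|z|)^{-N-1}e^u$. Then there are polynomials $q_n$ of degree at most $n$ with $q_n\to\Phi$ locally uniformly and*
$$\limsup_{n\to\infty}\|q_n\|_{K_n}\le\sup_Z|\Phi|.$$

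Let $R\ge1$ and $\chi_R(z)=\chi(z/R)$. Take $n$ so large that $|u_n-u|\le1$ on $D(0,2R+2)$. By (6),
$$\int|\Phi\,\bar\partial\chi_R|^2e^{-2\psi_n}dA\le\frac C{R^2}\int_{R<|z|<2R}\frac{dA}{(1+|z|)^2}\le\frac C{R^2}.$$
Hörmander's theorem gives $v$ with $\bar\partial v=\Phi\,\bar\partial\chi_R$ and
$$\int|v|^2e^{-2u_n}(1+|z|)^{2N-4}dA\le CR^{-2}.\tag{7}$$
The function $q=\chi_R\Phi-v$ is entire. At infinity $u_n=n\log|z|+O(1)$, so (7) gives $\int_{|z|>2R}|q|^2|z|^{-2n}dA<\infty$. Thus $q$ is a polynomial of degree at most $n$.

For $\zeta\in K_n$, the mean value property gives
$$q(\zeta)-\chi_R(\zeta)\Phi(\zeta)=\frac1{|D_\zeta|}\int_{D_\zeta}\big[(\chi_R-\chi_R(\zeta))\Phi-v\big]\,dA.$$
The first term in the bracket vanishes unless $|\zeta|\le2R+1$. In that case $|\Phi|\le Ce^{u_n+1}\le C$ on $D_\zeta$ by (5), so this term has modulus at most $C/R$.

By Cauchy–Schwarz, (5) and (7), the mean of $|v|$ over $D_\zeta$ is at most $C(1+|\zeta|)^{s+2-N}/R\le C/R$. Hence
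$$\|q\|_{K_n}\le\max_{K_n\cap\overline D(0,2R)}|\Phi|+C/R.$$
Since $u_n=0$ on $K_n$, all limit points of the sets $K_n\cap\overline D(0,2R)$ lie in $Z$. So $\|q\|_{K_n}\le\sup_Z|\Phi|+C/R$ for all $n\ge n(R)$.

On a fixed disc $D(0,t)$ with $R>t+1$, (7) gives $|q-\Phi|=|v|\le C_t/R$, because $v$ is holomorphic in $D(0,R)$. Now let $R=R_n\to\infty$ so slowly that $n\ge n(R_n)$.

**Step 3.** *For every $N>0$ there is an entire $G$ with $G(0)=1$ and $|G|\le C(1+|z|)^{-N}e^u$.*

Take $\psi$ from Step 1 with $N'=N+\rho+3$ in place of $N$. Solve $\bar\partial v=z^{-1}\bar\partial\chi$ by Hörmander's theorem, and put $G=\chi-zv$. Then $G$ is entire, $G(0)=1$, and
$$\int|G|^2e^{-2u}(1+|z|)^{2N'-6}dA<\infty.$$
By (1), the oscillation of $u$ on $D(z,(1+|z|)^{-\rho})$ is bounded independently of $z$. The mean value inequality on this disc gives $|G(z)|\le C(1+|z|)^{\rho+3-N'}e^{u(z)}$, as required.

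**Step 4.** Let $F\in\mathcal B(u)$ and $\varepsilon>0$. Fix $N\ge s+2$, and take $G$ from Step 3 with exponent $N+1$. Choose $0<t_1<t_2$ so that
$$|G|\le1+\varepsilon\ \text{ on }\overline D(0,t_1),\qquad |G|\le1\ \text{ on }Z\setminus D(0,t_2).$$
Choose an integer $J\ge\varepsilon^{-1}\sup_Z|G|$. For $0<\delta<t_1/t_2$ put
$$\Phi_\delta(z)=F\big((1-\delta^\rho)^\alpha z\big)\cdot\frac1J\sum_{j=1}^JG(\delta^jz).$$
By homogeneity, the first factor has modulus at most $e^{(1-\delta^\rho)u}$, and the second at most $C_\delta(1+|z|)^{-N-1}e^{\delta^\rho u}$. So Step 2 applies to $\Phi_\delta$.

For $z\in Z$, all points $\delta^jz$ lie in $Z$, and at most one has modulus in $(t_1,t_2)$. Hence $\sup_Z|\Phi_\delta|\le1+2\varepsilon$. By Step 2, $\Phi_\delta/(1+3\varepsilon)$ is the limit of a rescaled admissible sequence.

By a diagonal argument, the set of such limits is closed under locally uniform convergence. Letting $\delta\to0$ and then $\varepsilon\to0$ shows that it contains $F$. ∎

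**Lemma 2.** *We have $0<C_k(\alpha)<\infty$ and $C_k(2)=k!/(2k)!$. For a profile with $\alpha=1$, the maximum in (2) equals $(\max_jh_j)^k$.*

*Proof.* Finiteness follows from Cauchy's estimate. For positivity, a small multiple of $z^kG(z)$, with $G$ from Step 3 and $N=k$, lies in $\mathcal B(u)$.

Bernstein's inequality for entire functions says that $|f(z)|\le e^{L|\operatorname{Im}z|}$ implies $|f^{(k)}(0)|\le L^k$. After a rotation, this gives the upper bound for $\alpha=1$. The functions $\exp(h_jz/\tau_j)\in\mathcal B(u)$ give the lower bound.

If $|F|\le e^{\operatorname{Re}\sqrt z}$, apply the same inequality to the $2k$-th derivative of $F(-w^2)$. This gives $|F^{(k)}(0)|\le k!/(2k)!$, with equality for $F=\cosh\sqrt z$. ∎

## 3. The Green function near an access

In §§3–5 we take $z_0=0$.

**Lemma 3.** *Let $V=\varphi(\mathbb H)$ be an $\alpha$-access with direction $\tau$ and sector $S$. In any closed subangle of $S$, all points $z\ne0$ sufficiently near $0$ lie in $V$. If $v$ is positive and harmonic in $V$, then, as $z\to0$ in such a subangle,*
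$$\frac{v(z)}{\operatorname{Re}(z/\tau)^\rho}\to h(v):=\sup_{x>0}\frac{v(\varphi(x))}{x}\in(0,\infty].$$
*Consequently, if positive harmonic functions $v_\ell$ increase to $v$ in $V$, then $h(v_\ell)\uparrow h(v)$.*

*Proof.* As $r\to0$, the maps $\varphi(r^\rho w)/r$ converge locally uniformly in $\mathbb H$ to the conformal map $\tau w^\alpha$ onto $S$. By Rouché's theorem, their images eventually contain any given compact subset of $S$, and their inverses converge uniformly there. This proves the first assertion. It also shows that $\varphi^{-1}(z)=(z/\tau)^\rho(1+o(1))$ in closed subangles.

The Herglotz representation gives $c\ge0$ and a positive measure $\lambda$ with
$$\frac{v(\varphi(w))}{\operatorname{Re}w}=c+\int_{\mathbb R}\frac{d\lambda(t)}{|w-it|^2}.\tag{8}$$
For $w=x\downarrow0$ this increases to $c+\int t^{-2}d\lambda(t)$, which therefore equals $h(v)$.

The nontangential limit is the same. If $h(v)=\infty$, this follows from Fatou's lemma. Otherwise it follows by dominated convergence, since $|w-it|\ge c'|t|$ in a nontangential region.

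The last assertion is an interchange of two suprema. ∎

In particular, disjoint accesses have disjoint sectors.

**Lemma 4.** *Let $V_1,\dots,V_m$ be disjoint $\alpha$-accesses at $0$. Let $v\ge0$ be subharmonic on $\mathbb C$, and positive and harmonic in each $V_j$, with finite limits $h_j=h(v|_{V_j})$. If $v$ satisfies $(*)$ in place of $g$, then $v=u+o(|z|^\rho)$ as $z\to0$, with $u$ as in (1).*

*Proof.* We begin with a Phragmén–Lindelöf estimate. Let $W=\{|\arg z|\le\gamma/2\}$ with $\gamma<\alpha\pi$, and suppose that $\limsup_{z\to0}v/|z|^\rho<\varepsilon$ along both sides of $W$.

Choose $\rho'>\rho$ with $\rho'\gamma<\pi$. For small $\delta$ and large $C$, the harmonic function
$$\frac{\varepsilon\operatorname{Re}z^\rho}{\cos(\rho\gamma/2)}+C\operatorname{Re}z^{\rho'}$$
majorizes $v$ on the boundary of $W\cap D(0,\delta)$, except possibly at $0$. Since $v$ is bounded there, it majorizes $v$ inside too. Hence
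$$\limsup_{W\ni z\to0}\frac{v(z)}{|z|^\rho}\le\frac{\varepsilon}{\cos(\rho\gamma/2)}.\tag{9}$$

The complement of $\bigcup S_j$ is a finite union of closed angles, some of which may be single rays. By $(*)$ and compactness, finitely many rays along which $v=o(|z|^\rho)$ cut these into angles of opening less than $\alpha\pi$.

Widen each of the resulting angles by a small $\eta>0$ across those of its sides that border some $S_j$. On a new side, $v/|z|^\rho\to h_j\sin\rho\eta$ by Lemma 3. So (9) gives $v\le(C\eta+o(1))|z|^\rho$ in the widened angles, with $C$ independent of $\eta$. There we also have $u\le C\eta|z|^\rho$.

The rest of the plane is covered by closed subangles of the $S_j$, where $v-u=o(|z|^\rho)$ by Lemma 3. Let $\eta\to0$. ∎

## 4. Proofs of Theorems B and A

**Proof of Theorem B.** The limits $h_j$ exist by Lemma 3. If they are finite, Lemma 4 gives $g=u+o(|z|^\rho)$. Then $ng(n^{-\alpha}z)\to u(z)$ locally uniformly, and (S1) follows.

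For the remaining assertions we approximate $K$ from outside by uniformly perfect sets. Replace $\varphi_j(w)$ by $\varphi_j(w/(1+w))$. This changes neither $S_j$ nor $h_j$, and it ensures that $\overline{V_j}\subset\Omega\cup\{0\}$. Put
$$V=\bigcup_j V_j,\qquad A_\ell=\{z:\operatorname{dist}(z,K)\le1/\ell\}\setminus V.$$

Every point of $K\setminus\{0\}$ is an interior point of $A_\ell$. Moreover, the component of $A_\ell$ containing $0$ contains every $z\notin V$ sufficiently close to $0$. Indeed, follow the segment from $z$ to $0$ until it first meets some $\partial V_j$, and then follow a short arc of that Jordan curve to $0$.

By compactness, only finitely many components of $A_\ell$ meet $K$, and none of them is a point. Let $K^\ell$ be their union with its holes filled, and let $g^\ell$ be its Green function. Then $K^\ell\supset K$ is uniformly perfect.

Each point of $\Omega$ can be joined to infinity by a path at positive distance from $K$. So the domains $\mathbb C\setminus K^\ell$ increase to $\Omega$. It follows that $g^\ell\le g$ on $\mathbb C$ and $g^\ell\uparrow g$ on $\Omega$ [R, Theorem 4.4.6]. Each $V_j$ is connected and misses $A_\ell$, so it lies in $\mathbb C\setminus K^\ell$ for large $\ell$.

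The continuous function $g^\ell$ vanishes on $\partial V_j$ near $0$. Hence $g^\ell\circ\varphi_j$ extends harmonically across the imaginary axis near $0$, and $h_j^\ell:=h(g^\ell|_{V_j})$ is finite. By Lemma 3,
$$h_j^\ell\uparrow h_j.$$

Since $g^\ell\le g$, condition $(*)$ holds for $g^\ell$. Lemma 4 gives $g^\ell=u^\ell+o(|z|^\rho)$, where $u^\ell$ is the profile with coefficients $h_j^\ell$. As $g^\ell$ grows logarithmically, we also have $g^\ell\le C_\ell|z|^\rho$ on $\mathbb C$.

Thus Proposition 1 applies to $K^\ell$ with $z_n=0$ and $r_n=n^{-\alpha}$. Since $K\subset K^\ell$, every function in $\mathcal B(u^\ell)$ is the limit of a rescaled sequence admissible for $K$. In particular, for each $j$,
$$\liminf_{n\to\infty}n^{-\alpha k}M_n^{(k)}(0)\ge C_k(\alpha)(h_j^\ell)^{\alpha k}.$$
Letting $\ell\to\infty$ settles the case $h_j=\infty$.

Finally, suppose all $h_j$ are finite. If $F\in\mathcal B(u)$ and $0<t<1$, then $F(tz)$ belongs to $\mathcal B(t^\rho u)\subset\mathcal B(u^\ell)$ for large $\ell$. Letting $t\to1$ proves (S2). Formula (3) follows from (2) by homogeneity. ∎

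**Proof of Theorem A.** The two sectors are disjoint half-planes, so their directions are opposite. Each access lies either in $\Omega$ or in $\operatorname{int}K$.

If both lie in $\Omega$, apply Theorem B with $m=2$, for which $(*)$ is vacuous. Otherwise apply it with $m=1$. Then $g=0$ on the second access, which gives $(*)$ and makes the second normal derivative zero.

In both cases the conclusion follows from Theorem B, (2) and Lemma 2. ∎

## 5. Proof of Theorem C

Let $S_j$ now denote the free sectors, with openings $\pi/\rho_j$ and directions $\tau_j$, so that $\rho=\min\rho_j$. For small $r$, the function $g(rz)$ is positive and harmonic near any given compact subset of a free sector. It vanishes on any given compact subset of a non-free sector. Put
$$\omega(r)=\max_{|z|\le r}g,\qquad a(r)=\max_jg(r\tau_j),\qquad U_r(z)=\frac{g(rz)}{\omega(r)}.$$

**Growth.** Harnack's inequality gives $a(2r)\le C_0a(r)$ for small $r$. Choose a compact $Q\subset D(0,2)\setminus X$ such that $D(0,2)\setminus Q$ has area less than $\pi/(2C_0)$. By Harnack's inequality again, $g\le Ca(r)$ on $rQ$ for small $r$. The sub-mean value inequality gives
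$$\omega(r)\le\frac1{\pi r^2}\int_{D(0,2r)}g\,dA\le C_1a(r)+\frac{\omega(2r)}{2C_0}.$$
So the continuous function $q=\omega/a$ satisfies $q(r)\le C_1+q(2r)/2$ for small $r$. It is therefore bounded near $0$.

It follows that $\omega(2r)\le C\omega(r)$ for small $r$. This extends to all $r>0$, since $\omega$ is positive, continuous and of logarithmic growth. Hence $U_r(z)\le B(1+|z|)^b$ with $B,b$ independent of $r$.

**Limits.** By (4), $U_r(z)\le C\operatorname{dist}(z,K/r)^\beta$ on each compact set, for small $r$. Together with interior gradient estimates for harmonic functions, this makes the family $U_r$ locally equicontinuous.

Any limit $U$ as $r\to0$ is continuous and nonnegative. It is harmonic in the free sectors and zero elsewhere. A nonnegative harmonic function in a half-plane that vanishes continuously on the boundary line is linear. Therefore
$$U=c_j\operatorname{Re}(z/\tau_j)^{\rho_j}\ \text{ on }S_j,\qquad c_j\ge0,\qquad\max_jc_j=\max_{|z|\le1}U=1.\tag{10}$$

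**Only the widest sectors contribute.** Suppose there are narrower free sectors, and let $\rho'>\rho$ be their smallest exponent. Let $a_1(r)$ and $a_2(r)$ be the maxima of $g(r\tau_j)$ over the widest and the narrower free sectors, respectively. From (10) and $\omega\le Ca$ we get
$$a_2(r/2)\le2^{-\rho'}a_2(r)+o\big(a_1(r)+a_2(r)\big).$$
In a widest free sector, every limit $v$ of $g(rz)/g(r\tau_j)$ is positive and harmonic. The monotonicity in (8), applied to $v(\tau_jw^\alpha)$, gives $v(\tau_j/2)\ge2^{-\rho}v(\tau_j)$. Thus
$$a_1(r/2)\ge(2^{-\rho}-o(1))\,a_1(r).$$
The continuous function $t=a_2/a_1$ therefore satisfies $t(r/2)\le\kappa t(r)+o(1)$ for some $\kappa<1$. It follows first that $t$ is bounded near $0$, and then that $t(r)\to0$. So $c_j=0$ for the narrower sectors, and every limit $U$ is a profile of exponent $\rho$ with largest coefficient $1$.

**Conclusion.** We have $d_n\to0$ and $\omega(d_n)=1/n$, so $ng(d_nz)=U_{d_n}(z)$. Every subsequence has a further subsequence to which Proposition 1 applies with $r_n=d_n$. The limit in (2) is then $C_k(\alpha)$. This holds by definition if the widest free sector is unique, and by Lemma 2 if $\alpha=1$. ∎

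## 6. Proof of Corollary D

**(a)** Let $z_n\in E$ tend to a non-endpoint $z_*$. A conformal map of a disc onto a Dini-smooth Jordan domain has a continuous non-vanishing derivative up to the boundary [P, Theorem 3.5]. Apply this to small one-sided neighbourhoods of $z_*$ and use reflection. It follows that $\nabla g$ extends continuously to $E$ from each side near $z_*$.

Hence $ng(z_n+z/n)\le C|z|$ on $\mathbb C$. These functions converge locally uniformly to the profile with $\alpha=1$ determined by the two normal derivatives at $z_*$.

Let $L(z)$ denote the larger normal derivative. Proposition 1 and Lemma 2 give $n^{-k}M_n^{(k)}(z_n)\to L(z_*)^k$, and the same holds along subsequences. Since $L$ is continuous, (a) follows.

**(b)** Assume that $a=0$ and that the arc leaves $0$ in the direction of the negative real axis. Theorem B applies with $\alpha=2$ and $u=h_a\operatorname{Re}\sqrt z$. Here $h_a<\infty$ by (4) with $\beta=1/2$. This gives the lower bound.

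For the upper bound, let $(p_n)$ be admissible and let $z_n\in E_a$. After passing to a subsequence, one of three cases occurs.

*Case 1: $z_n\to z_*\ne0$.* Then $|p_n^{(k)}(z_n)|=O(n^k)$ by (a).

*Case 2: $n^2z_n\to x\in(-\infty,0]$.* By (S1) we may assume that $p_n(z/n^2)\to F\in\mathcal B(u)$. The identity $2(\operatorname{Re}\sqrt z)^2=|z|+\operatorname{Re}z$ shows that $u(z+x)\le u(z)$. So $F(\cdot+x)\in\mathcal B(u)$, and
$$n^{-2k}|p_n^{(k)}(z_n)|\to|F^{(k)}(x)|\le C_k(2)h_a^{2k}.$$

*Case 3: $R_n=|z_n|\to0$ and $n^2R_n\to\infty$.* Fix $0<t<1/2$. We have $z_n/R_n\to-1$, $u(z)\le C|z+1|$ near $-1$, and $g=u+o(|z|^{1/2})$. Hence, for large $n$,
$$g\le CtR_n^{1/2}\quad\text{on }\overline D(z_n,tR_n),$$
with $C$ independent of $t$. For large $n$ we also have $1/(tn^2)\le tR_n$. So (4) with $\beta=1/2$ gives $g\le C/n$ on $\overline D(z_n,1/(tn^2))$.

The Bernstein–Walsh and Cauchy inequalities now give $|p_n^{(k)}(z_n)|\le k!\,e^Ct^kn^{2k}$. Since $t$ is arbitrary, $p_n^{(k)}(z_n)=o(n^{2k})$. ∎

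To compare with [KNT3], let $\omega_E$ be the equilibrium density and $\Omega_a=\lim_{z\to a}|z-a|^{1/2}\omega_E(z)$, as there. Convergence of the rescaled Riesz measures gives $\mu_K(D(a,r))\sim(h_a/\pi)\sqrt r$. Thus $h_a=2\pi\Omega_a$ whenever that limit exists. For $k=1$ the constant in (b) is $2\pi^2\Omega_a^2$, as conjectured.

## 7. The corner constant and two examples

**Proposition 5.** *Let $0<\alpha<2$ and $\gamma=\alpha k$. Then*
$$C_k(\alpha)\ge\frac1{1+|\alpha-1|}\cdot\frac{\alpha\,k!}{\Gamma(1+\gamma)},\qquad\text{and, if }\gamma\ge1,\qquad C_k(\alpha)\le\frac{\alpha\,k!}{\Gamma(1+\gamma)}.$$

At a vertex of a square, for example, $0.75<C_1(3/2)<1.13$.

*Proof.* Let $S=\{|\arg z|<\alpha\pi/2\}$, and let $u$ be its profile with coefficient $1$.

*Lower bound.* We adapt Pommerenke's integral formula for Faber polynomials to the Mittag-Leffler function $\mathcal E(z)=\sum_jz^j/\Gamma(1+\alpha j)$. For large $c$, Laplace inversion gives
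$$\mathcal E(z)=\frac1{2\pi i}\int_{\operatorname{Re}w=c}\frac{e^ww^{\alpha-1}}{w^\alpha-z}\,dw .$$
For $z\notin\overline S$ we may move the line to $c=0$. By Jordan's lemma, the same integral with $e^{-w}$ in place of $e^w$ is zero. Combining the first identity with the complex conjugate of the second gives
$$\alpha\,\mathcal E(z)=\frac1\pi\int_{\mathbb R}e^{iy}\,d_y\arg\big((iy)^\alpha-z\big).$$
The total variation of this argument is the sum of the angles subtended at $z$ by the two sides of $S$. That sum is at most $\pi\max(\alpha,2-\alpha)$.

So $F=\alpha\mathcal E/(1+|\alpha-1|)$ is bounded by $1$ off $S$. Since $F(w^\alpha)$ has exponential type at most $1$ in $\mathbb H$, the Phragmén–Lindelöf principle gives $F\in\mathcal B(u)$. This proves the lower bound.

*Upper bound.* Let $F\in\mathcal B(u)$ and $f(w)=F(w^\alpha)e^{-w}$, so that $|f|\le1$ in $\mathbb H$. For $c>0$, $F$ is bounded on $\{u\le c\}$. Deforming the Cauchy contour to the boundary of this set gives
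$$\frac{F^{(k)}(0)}{k!}=\frac{\alpha}{2\pi i}\int_{\operatorname{Re}w=c}f(w)e^ww^{-\gamma-1}\,dw.$$
We have $\Gamma(1+\gamma)e^ww^{-\gamma-1}=\kappa_1(w)+\kappa_2(w)$, where
$$\kappa_1(w)=\int_{-1}^1(1-|t|)^\gamma e^{-tw}dt,\qquad\kappa_2(w)=\int_0^\infty\big[(1+t)^\gamma-(1-t)_+^\gamma\big]e^{-tw}dt.$$
For $\gamma\ge1$, two integrations by parts show that $\kappa_2=O(|w|^{-2})$ in $\operatorname{Re}w\ge c$. Hence $\kappa_2$ contributes nothing to the integral.

Likewise $\kappa_1=O((1+|w|)^{-2})$ in $0\le\operatorname{Re}w\le1$. By Pólya's convexity criterion $\kappa_1(iy)\ge0$, and Fourier inversion gives $\int\kappa_1(iy)\,dy=2\pi$. Using $|f|\le1$ and letting $c\to0$ proves the bound. ∎

**Example 1: a real set beyond the Lipschitz case.** Remove from $[-1,1]$ the gaps $(2^{-j},2^{-j}(1+j^{-1/2}))$, $j\ge2$. The remaining set is uniformly perfect and has tangent cone $\mathbb R$ at $0$.

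Since $g\ge g_{[-1,1]}\ge c|\operatorname{Im}z|$ in the unit disc, Harnack's inequality gives $g\ge c2^{-j}j^{-1/2}$ on the middle third of the $j$-th gap. Hence $\int g(x)x^{-2}dx=\infty$, and the Poisson formula gives $g(iy)/y\to\infty$ as $y\downarrow0$. So [A] does not apply, while Theorem C gives $M_n^{(k)}(0)\sim d_n^{-k}$.

**Example 2: a tangent line alone is not enough.** For $j\ge3$ let
$$T_j=\{0\}\cup\{x+iy:0<x\le1/j,\ |y|\le x/\log(1/x)\}.$$
For small $r$, the complement of $[-1,1]\cup T_j$ meets $|z|=r$ in two arcs, each of angle $\theta(r)\le\pi-c/\log(1/r)$. By the Ahlfors–Beurling estimate [GM, §IV.6], its Green function is at most
$$C\exp\Big(-\pi\int_{|z|}^{1/j}\frac{dr}{r\theta(r)}\Big)=o(|z|).$$
The Bernstein–Walsh and Cauchy inequalities give $M_n^{(1)}(0)=o(n)$ for this set.

Choose $n_j\uparrow\infty$ with $M_{n_j}^{(1)}(0)\le n_j/j$ for $[-1,1]\cup T_j$. Then choose a finite set $Y_j\subset T_j$ with $\|p\|_{T_j}\le2\|p\|_{Y_j}$ whenever $\deg p\le n_j$.

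The compact set $K=[-1,1]\cup\bigcup_jY_j$ has tangent cone $\mathbb R$ at $0$. It has the same Green function as $[-1,1]$, so $L=1$ and $d_n\sim1/n$. Nevertheless $M_{n_j}^{(1)}(0)\le2n_j/j$. Thus the accesses in Theorem A cannot be replaced by a tangent line, and uniform perfectness cannot be dropped from Theorem C.
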